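\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\z}{\mathbf z}
\begin{document}

\title{Weak approximation of arbitrary order for SDEs driven by general L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct jump-adapted weak approximation schemes of arbitrary order for stochastic differential equations driven by a L\'evy process in any dimension, with no condition on the small jumps. Between large jumps, the schemes compose a bounded number of Euler steps and inverse Euler steps. For $C^n$ data and a driving process of index $\beta\le2$, every order below $n/\beta$ is attained. The previous order, $n/\beta-1$, was obtained for one-dimensional stable-like processes. We prove corresponding lower bounds. We also show that for some L\'evy measures no compound Poisson approximation, however many moments it matches, reaches arbitrary order.
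\end{abstract}

\medskip
\noindent Key words: L\'evy-driven stochastic differential equation, weak approximation, jump-adapted discretization, moment matching, cubature, order barrier.

\medskip
\noindent 2020 Mathematics Subject Classification: Primary 60H35, Secondary 65C30, 60G51.

\section{Introduction}

Consider a L\'evy process in $\R^d$ with characteristic triplet $(A,\nu,\gamma)$,
\[
Z_t=\gamma t+B_t+\int_0^t\!\!\int_{|z|\le1}z\,\widehat N(dz,ds)+\int_0^t\!\!\int_{|z|>1}z\,N(dz,ds).
\]
The Brownian motion $B$ has covariance $A$, possibly zero, and $N$ and $\widehat N$ are the jump measure and its compensated version. We wish to compute $E[f(X_1)]$, where the $\R^m$-valued process $X$ solves
\begin{equation}\label{sde}
X_t=x_0+\int_0^th(X_{s-})\,dZ_s,\qquad t\in[0,1].
\end{equation}
A scheme has order $q$ if its weak error is $O(\lambda^{-q})$ at expected cost $\lambda$.

The Euler scheme has order one \cite{PT,JKMP}, provided the increments of $Z$ can be simulated. Jump-adapted schemes avoid this requirement. They keep the large jumps and replace the small ones by a drift \cite{Rub} or a Brownian motion \cite{KT}.

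Tankov \cite{T} replaced $Z$ by a compound Poisson process with drift which matches several moments of $Z$. For a general L\'evy measure he matched three moments and obtained the error $o(\lambda^{-1})$. For $d=1$ and $\alpha$-stable-like small jumps he obtained order $n/\alpha-1$ when $f,h\in C^n$. Kohatsu-Higa, Ortiz-Latorre and Tankov \cite{KOT} added a Brownian term and reached arbitrary order for one-dimensional regularly varying L\'evy measures. These are the closest earlier results that we know.

We remove the restrictions on the dimension and on the small jumps, and we improve the order. The cost is measured by a version of Pruitt's function \cite{Pr}. For $0<\eps\le1$ let $\gamma_\eps=\gamma-\int_{\eps<|z|\le1}z\,\nu(dz)$ and
\[
\Lambda_\eps=1+\frac{\tr A}{\eps^2}+\int\Big(1\wedge\frac{|z|^2}{\eps^2}\Big)\nu(dz)+\frac{|\gamma_\eps|}{\eps}.
\]
The bound $\Lambda_\eps=O(\eps^{-\beta})$ always holds with $\beta=2$. If $A=0$ and $\int_{|z|\le1}|z|^\beta\nu(dz)<\infty$, it holds when $\beta\ge1$, and also when $\beta<1$ and $\gamma=\int_{|z|\le1}z\,\nu(dz)$. The last term of $\Lambda_\eps$ is the cost of integrating the drift, which \cite{T} does not count.

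Our main result (Proposition \ref{main}) uses the assumptions of \cite{T} on $f,h\in C^n$ and on the large jumps. For every $Z$ and every $\delta>0$, it gives a scheme with
\[
\text{$O(\Lambda_\eps)$ expected evaluations of $h$}\qquad\text{and}\qquad |E[f(X_1)-f(\hat X_1)]|=O(\eps^{n-\delta}).
\]
Thus every order below $n/\beta$, and in particular every order below $n/2$, is attained. The exponent $n$ is optimal among methods which see the small jumps only through finitely many moments. For equations whose jump coefficient is nonlinear in $z$, we obtain the error $O(\Lambda_\eps\eps^n)$ and a lower bound of the same size for each $Z$.

The new schemes do not solve \eqref{sde} with another driving process, and this is unavoidable. We exhibit L\'evy measures for which every such substitution has bounded order, and for which the 3-moment scheme of \cite{T} is essentially the best possible (Proposition \ref{barrier}).

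The construction adapts cubature on Wiener space, due to Kusuoka \cite{Kus} and Lyons and Victoir \cite{LV}. In particular, we follow \cite{LV} in combining Tchakaloff's theorem with an argument of Chow type. Bayer and Teichmann \cite{BT2} used cubature between the jumps of a finite activity process, and noted that it does not apply directly to infinite activity. The exponential formula \eqref{cub} is an analogue of the expected signature formula of Friz and Shekhar \cite{FS}. Composing a step with inverse steps is classical for ordinary differential equations \cite{HLW}, and our telescoping argument is in the spirit of \cite{TK}. Interpolation in the regularity of $f$ appears in \cite{Mik}; here we also interpolate in that of $h$. Alfonsi and Bally \cite{AB} raise the order of general semigroup approximations by signed combinations of schemes, whereas we produce a single random variable $\hat X_1$ with no weights.

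Section \ref{s2} constructs the moment matching compositions. Section \ref{s3} defines the scheme and proves the basic error bound. The rates for \eqref{sde} are derived in Section \ref{s4}, and the order barrier in Section \ref{s5}.

\section{Moment matching compositions of Euler steps}\label{s2}

We allow a general jump coefficient $c:\R^m\times\R^d\to\R^m$ with $c(x,0)=0$. For $0<r\le1$ put
\[
\mathcal L_r\psi=\gamma_r\cdot\nabla\psi(0)+\tfrac12\tr(A\nabla^2\psi(0))+\int_{|z|\le r}\big(\psi(z)-\psi(0)-z\cdot\nabla\psi(0)\big)\nu(dz),
\]
and consider the equation, started at $x_0$,
\begin{equation}\label{gsde}
\begin{split}
dX_t={}&\mathcal L_1[c(X_t,\cdot)]\,dt+\partial_zc(X_t,0)\,dB_t\\
&+\int_{|z|\le1}c(X_{t-},z)\widehat N(dz,dt)+\int_{|z|>1}c(X_{t-},z)N(dz,dt).
\end{split}
\end{equation}
For $c(x,z)=h(x)z$ this is \eqref{sde}. Between the jumps of $Z$ larger than $r$, the solution evolves with generator $L_rv(x)=\mathcal L_r[v(x+c(x,\cdot))]$.

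Fix integers $n\ge1$ and $M\ge n\vee2$, and a number $p\ge0$. Write $\br x=1+|x|$. For $\rho\in(0,1]$ let $w_k=\rho^{-(k-n)_+}$. Then $w_0=w_1=1$, the sequence $w_k$ is nondecreasing, and
\begin{equation}\label{w}
w_jw_k\le w_{j+k},\qquad w_r\,w_{k_1}\cdots w_{k_r}\le w_{k_1+\dots+k_r}\quad(k_i\ge1).
\end{equation}
These inequalities follow from the superadditivity of $s\mapsto(s-n)_+$ and $s\mapsto(s-n+1)_+$. Define the seminorm
\[
\|v\|=\max_{1\le|a|\le M}\sup_x\frac{|\partial^av(x)|}{w_{|a|}\br x^p}.
\]
We use two hypotheses, in which all the derivatives are assumed continuous.
\begin{description}
\item[$\mathbf{(H_{n,p})}$] $|\partial^ah|\le K$ and $|\partial^af(x)|\le K\br x^p$ for $1\le|a|\le n$, and $\int_{|z|>1}|z|^{n+p+1}\nu(dz)\le K$.
\item[$\mathbf{(R_\rho)}$] $\|f\|\le K$, and for $1\le|a|,|b|\le M$,
\[
|\partial_z^bc(x,z)|\le K\br x,\qquad|\partial_x^a\partial_z^bc(x,z)|\le Kw_{|a|}.
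\]
\end{description}
Each of the hypotheses $\mathbf{(H_n)}$ and $\mathbf{(H'_n)}$ of \cite{T} implies $\mathbf{(H_{n,p})}$ for some $p$. Constants $C$ may depend on $d,m,n,M,p,K,x_0,\Lambda_1$ and on moment exponents, but never on $\eps$ or $\rho$. We write $\Lambda$ for $\Lambda_\eps$. Note that $\Lambda\le C\eps^{-2}$.

The \emph{Euler step} and the \emph{inverse step} are
\[
\Phi^+_z(x)=x+c(x,z),\qquad\Phi^-_z(x)=y_M,\quad\text{where }y_0=x,\ y_{k+1}=x-c(y_k,z).
\]
Both are explicit. Under $\mathbf{(R_\rho)}$ and for $|z|\le1$ we have $|y_{k+1}-y_k|\le(C|z|)^{k+1}\br x$. Hence
\begin{equation}\label{steps}
|\Phi^+_z(\Phi_z^-(x))-x|\le C|z|^M\br x,\qquad|\Phi^\pm_z(x)-x\mp\partial_zc(x,0)z|\le C|z|^2\br x.
\end{equation}

Compositions of steps are described by the following algebra. Take one letter $e_b$, of weight $|b|$, for each nonzero multi-index $b\in\mathbb N^d$. The weight $|u|$ of a word $u$ is the sum of the weights of its letters. Let $\mathcal A$ be the real algebra spanned by the words, with concatenation as product and with all words of weight at least $M$ set to zero. It is finite dimensional. For $g=1+\sum_{u\ne\emptyset}g_uu$, put $[g]=\max_{u\neq\emptyset}|g_u|^{1/|u|}$. Then $[gg']\le C([g]+[g'])$ and $[g^{-1}]\le C[g]$. Let
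\[
S(z)=1+\sum_{1\le|b|<M}z^be_b,
\]
and let $G$ be the group generated by the $S(z)$, $z\in\R^d$. For $\z=(z_1,\dots,z_{2R})$ put $|\z|=\max_i|z_i|$ and
\[
S(\z)=S(z_1)S(z_2)^{-1}\cdots S(z_{2R-1})S(z_{2R})^{-1}.
\]

\begin{lemma}\label{chow}
There are $R$ and $C$, depending only on $d$ and $M$, such that every $g\in G$ equals $S(\z)$ for some $\z\in(\R^d)^{2R}$ with $|\z|\le C[g]$. The group $G$ is closed in $\mathcal A$.
\end{lemma}
\begin{proof}
The dilation $\Delta_t:u\mapsto t^{|u|}u$ is multiplicative and sends $S(z)$ to $S(tz)$, so it preserves $G$. Let $G_k$ consist of the elements of $G$ whose components of weights $1,\dots,k-1$ vanish. Thus $G_1=G$ and $G_M=\{1\}$.

On $G_k$, the component $g^{(k)}$ of weight $k$ is additive under products and is multiplied by $t^k$ under $\Delta_t$. Its values therefore form a vector space. Fix elements $g_{k,j}\in G_k$ whose components of weight $k$ are a basis of this space, and write each as a fixed product of factors $S(z)^{\pm1}$.

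For $g\in G_k$ we have $g^{(k)}=\sum_j\pm t_j^kg_{k,j}^{(k)}$ with $0\le t_j\le C[g]$. The element $g'=\prod_j(\Delta_{t_j}g_{k,j})^{\pm1}$ is a product of boundedly many factors $S(z)^{\pm1}$ with $|z|\le C[g]$. Moreover $g'^{-1}g\in G_{k+1}$ and $[g'^{-1}g]\le C[g]$. Repeat this for $k=1,\dots,M-1$, and insert factors $S(0)=1$ to make the exponents alternate and the length fixed. Closedness follows from the bound on $|\z|$ and compactness.
\end{proof}

The moments to be matched are collected in the element
\[
\ell=\sum_{1\le|b|<M}\ell_be_b,\qquad\ell_b=\mathcal L_\eps[z^b].
\]
They satisfy $|\ell_b|\le\Lambda\eps^{|b|}$.

\begin{proposition}[Moment matching]\label{cubature}
For $0\le t\le1/\Lambda$ there is a probability measure $\mu_t$ on $(\R^d)^{2R}$, with at most $\dim\mathcal A+2$ atoms, such that
\begin{equation}\label{cub}
\int S(\z)\,\mu_t(d\z)=\exp(t\ell),\qquad\int|\z|^M\mu_t(d\z)\le C\eps^M.
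\end{equation}
Here $C$ depends only on $d$ and $M$. The weights, and the atoms divided by $\eps$, can be chosen as a fixed semialgebraic function of the numbers $t\ell_b\eps^{-|b|}$.
\end{proposition}
\begin{proof}
Remove the jumps larger than $\eps$ and rescale time and space. We may then assume that $t=\eps=1$, that $\nu$ is carried by the unit ball, and that $|\gamma|+\tr A+\int|z|^2\nu(dz)\le1$.

Write $A=\sum_i\sigma_i\sigma_i^{\top}$, $\gamma'_j=\gamma-\int_{|z|>1/j}z\,\nu(dz)$ and $k_j=j(1+|\gamma_j'|^2)$. The finite measures
\[
\nu_j=1_{\{|z|>1/j\}}\nu+\frac{j^2}2\sum_i(\delta_{\sigma_i/j}+\delta_{-\sigma_i/j})+k_j\delta_{\gamma'_j/k_j}
\]
satisfy $|\int z^bd\nu_j|\le2$ and $\int z^bd\nu_j\to\mathcal L_1[z^b]$ for every $b\ne0$.

Let $U_j\in G$ be the time-ordered product of the $S(z)$ over the jumps $z$ in $[0,1]$ of a compound Poisson process with L\'evy measure $\nu_j$. Conditioning on the number of jumps gives, in $\mathcal A^{\otimes q}$,
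\[
E[U_j^{\otimes q}]=\exp\int\big(S(z)^{\otimes q}-1\big)\nu_j(dz).
\]
The coefficients of the exponent are moments of $\nu_j$. Hence $E[U_j]\to\exp\ell$, and each moment of $U_j$ is bounded by a constant depending only on its order, $d$ and $M$. A subsequence converges in law to a variable $U$. This variable takes values in the closed set $G$, its mean is $\exp\ell$, and the mean of $[U]^M$ is at most $C$.

By the Richter--Tchakaloff theorem (see \cite{BT1}), the mean of an integrable random vector with values in a Borel set $F\subset\R^k$ is a convex combination of at most $k+1$ points of $F$. Apply this to $(U,[U]^M)$ and represent each point by Lemma \ref{chow}. This gives \eqref{cub}.

Finally, \eqref{cub} is a semialgebraic condition on the moments, the weights and the atoms. A semialgebraic family of nonempty sets has a semialgebraic selection \cite[Chapter 6]{vdD}.
\end{proof}

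\section{The jump-adapted cubature scheme}\label{s3}

If $|\z|\le1$, let $\Psi_\z=\Phi^-_{z_{2R}}\circ\Phi^+_{z_{2R-1}}\circ\dots\circ\Phi^-_{z_2}\circ\Phi^+_{z_1}$. Otherwise let $\Psi_\z$ be the identity. The scheme $\hat X$ with parameters $M$ and $\eps$ starts at $x_0$ and is defined as follows.
\begin{enumerate}
\item Simulate the jumps of $Z$ larger than $\eps$. The discretization dates are their times together with the points $i/\lceil\Lambda\rceil$ of $[0,1]$.
\item On each interval between consecutive dates, of length $t$, draw $\z$ independently from $\mu_t$ and apply $\Psi_\z$.
\item At the time of each simulated jump $z$, apply $\Phi^+_z$.
\end{enumerate}
The expected number of intervals is at most $3\Lambda$. The expected number of evaluations of $c$ is therefore at most $C\Lambda$.

\begin{remark}
The selection in Proposition \ref{cubature} is Borel and depends only on $d$ and $M$. Finding $\mu_t$ thus takes a bounded number of algebraic operations, root extraction included. Our results concern rates: we do not tabulate these rules, and we make no claim about the size of the constants.
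\end{remark}

Let $\mathcal G$ be the $\sigma$-field generated by the jumps of $Z$ larger than $1$ in $[0,1]$. Let $J$ be their number and $\Pi$ the product of $\br{\Delta Z_s}$ over these jumps. By the exponential formula,
\begin{equation}\label{Pi}
E[C^J\Pi^q]=\exp\int_{|z|>1}(C\br z^q-1)\,\nu(dz).
\end{equation}

\begin{proposition}[Basic error bound]\label{basic}
Assume $\mathbf{(R_\rho)}$. Then
\begin{equation}\label{basicbd}
\big|E[f(X_1)-f(\hat X_1)\mid\mathcal G]\big|\le C^{J+1}\Pi^{p+M}\Lambda\,\eps^Mw_M,
\end{equation}
and $E[\br{X_1}^q+\br{\hat X_1}^q\mid\mathcal G]\le C^{J+1}\Pi^q$ for every $q\ge0$.
\end{proposition}

The proof uses two lemmas. Let $P_t$ and $Q_t$ be the semigroups with generators $L_1$ and $L_\eps$. Put $T_zv=v\circ\Phi_z^+$ and $\hat Q_tv=\int v\circ\Psi_\z\,\mu_t(d\z)$.

\begin{lemma}\label{flow}
We have $\|T_zv\|\le C\br z^{p+M}\|v\|$. Let $(r,U_t)$ be either $(1,P_t)$ with $t\le1$, or $(\eps,Q_t)$ with $t\le1/\Lambda$. Let $Y$ be the corresponding process started at $x$. Then
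\[
\|U_tv\|\le C\|v\|,\qquad E\br{Y_t}^q\le C\br x^q,\qquad E|Y_t-x|^2\le Cr^2\br x^2.
\]
\end{lemma}
\begin{proof}
We have $|\partial_x^a\Phi_z^+|\le C\br zw_{|a|}$ and $\br{\Phi_z^+(x)}\le C\br z\br x$. The first claim follows from Fa\`a di Bruno's formula and \eqref{w}.

The drift of $Y$ is $\mathcal L_r[c(x,\cdot)]$. In both cases
\[
t|\gamma_r|\le Cr,\qquad t\Big(\tr A+\int_{|z|\le r}|z|^2\nu(dz)\Big)\le Cr^2.
\]
The moment bounds follow from Kunita's inequality \cite{Kun} and Gronwall's lemma.

The coefficients are $C^M$ in $x$ with bounded derivatives. Hence $x\mapsto Y_t$ is $M$ times continuously differentiable in every $L^q$, and its derivatives solve the differentiated equations (see \cite{Kun,PT}). The equation for $\partial^aY$ is linear, and its coefficients are first derivatives, which are bounded uniformly in $\rho$. Each forcing term is a derivative of order $j\ge2$ of a coefficient, multiplied by $j$ derivatives of $Y$ whose orders add up to $|a|$. Induction on $|a|$, the same inequalities and \eqref{w} give $\|\partial^aY_t\|_{L^q}\le Cw_{|a|}$ for all $q$. Fa\`a di Bruno's formula and H\"older's inequality then bound $\|U_tv\|$.
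\end{proof}

\begin{lemma}\label{local}
For $t\le1/\Lambda$, $\ |\hat Q_tv(x)-Q_tv(x)|\le C\eps^Mw_M\|v\|\br x^{p+M}$.
\end{lemma}
\begin{proof}
Take $\|v\|=1$. In this proof, $O(s)$ denotes a function bounded by $Csw_M\br x^{p+M}$. Put
\[
D_bv=\frac1{b!}\,\partial_z^b\,T_zv\big|_{z=0},\qquad D_u=D_{b_1}\cdots D_{b_k}\quad\text{for }u=e_{b_1}\cdots e_{b_k}.
\]
For $g\in\mathcal A$ let $\pi(g)=\sum_{|u|<M}g_uD_uv$, where $D_\emptyset=D_0$ is the identity. We show that both $\hat Q_tv$ and $Q_tv$ equal $\pi(e^{t\ell})+O(\eps^M)$.

\textit{Step 1: Taylor expansion.} The operator $D_b$ is a sum of derivatives of orders $1\le j\le|b|$, each multiplied by $j$ factors of the form $\partial_z^{b'}c(x,0)$. By induction and \eqref{w},
\begin{equation}\label{Du}
|\partial^aD_uv(x)|\le Cw_{|u|+|a|}\br x^{p+|u|},\qquad1\le|u|+|a|\le M.
\end{equation}
Taylor's formula in $z$ then gives, for $|z|\le1$ and $|u|<M$,
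\begin{equation}\label{taylor}
T_zD_uv=\sum_{|b|<M-|u|}z^bD_bD_uv+O(|z|^{M-|u|}).
\end{equation}

\textit{Step 2: the scheme.} Let $g\in G$ with $[g]\le C\zeta$, and let $|z|\le\zeta\le1$. We claim that
\begin{equation}\label{onestep}
\pi(g)\circ\Phi_z^\pm=\pi(S(z)^{\pm1}g)+O(\zeta^M).
\end{equation}
For the sign $+$, multiply \eqref{taylor} by $g_u$ and sum over $u$. For the sign $-$, apply the first case to $g'=S(z)^{-1}g$ at the point $y=\Phi_z^-(x)$. This gives $\pi(g')(\Phi_z^+(y))=\pi(g)(y)+O(\zeta^M)$. By \eqref{steps} and \eqref{Du}, the left side is $\pi(g')(x)+O(\zeta^M)$, which proves the claim.

Applying \eqref{onestep} $2R$ times, starting from the last step, we obtain
\[
v\circ\Psi_\z=\pi(S(\z))+O(|\z|^M).
\]
This also holds for $|\z|>1$, since then $\pi(S(\z))-v=O(|\z|^M)$ by \eqref{Du}. Now \eqref{cub} gives $\hat Q_tv=\pi(e^{t\ell})+O(\eps^M)$.

\textit{Step 3: the exact semigroup.} We prove by downward induction on $|u|$ that
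\begin{equation}\label{Qt}
Q_tD_uv=\pi(e^{t\ell}u)+O(\eps^{M-|u|}),\qquad t\le1/\Lambda.
\end{equation}
If $|u|=M-1$, then $\pi(e^{t\ell}u)=D_uv$, and \eqref{Qt} follows from \eqref{Du}, Lemma \ref{flow} and the Cauchy--Schwarz inequality.

If $k=M-|u|\ge2$, applying $\mathcal L_\eps$ to \eqref{taylor} gives
\[
L_\eps D_uv=\sum_{1\le|b|<k}\ell_bD_bD_uv+O(\Lambda\eps^k).
\]
For $k=2$ the Gaussian term belongs to the remainder. By Dynkin's formula, the induction hypothesis and $|\ell_b|\le\Lambda\eps^{|b|}$,
\[
Q_tD_uv=\pi\Big(u+\int_0^te^{s\ell}\ell u\,ds\Big)+O(t\Lambda\eps^k)=\pi(e^{t\ell}u)+O(\eps^k).
\]
The case $u=\emptyset$ of \eqref{Qt} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{basic}]
Condition on $\mathcal G$. The points $i/\lceil\Lambda\rceil$ and the times of the jumps larger than $1$ divide $[0,1]$ into at most $2\Lambda+J$ cells.

Consider a cell of length $\tau\le1/\Lambda$. Let $\hat P_\tau$ be the transition operator of the scheme across it, excluding a possible large jump at its end. The number $I$ of jumps with $\eps<|z|\le1$ in the cell is Poisson with mean $\tau\omega\le1$, where $\omega=\nu(\{\eps<|z|\le1\})$.

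\textit{Step 1: error on a cell.} Given these $I$ jumps, the exact transition operator is $Q_{t_0}T_{z_1}Q_{t_1}\cdots T_{z_I}Q_{t_I}$. That of the scheme is the same product with $\hat Q$ in place of $Q$. Each exact factor multiplies $\|\cdot\|$ by at most $C$, and each factor of the scheme multiplies $\br x^{p+M}$ by at most $C$. Telescoping, Lemma \ref{local} and $E[(I+1)C^{I+1}]\le C'$ give
\begin{equation}\label{cell}
|\hat P_\tau v(x)-P_\tau v(x)|\le C\eps^Mw_M\|v\|\br x^{p+M}.
\end{equation}

\textit{Step 2: moments.} Let $V(x)=(1+|x|^2)^{q/2}$ with $q\ge2$. We show that
\begin{equation}\label{lyap}
\hat P_\tau V\le(1+C/\Lambda)V.
\end{equation}
List all the steps $\Phi_{z_i}^{\sigma_i}$ executed in the cell, and put $s=\sum|z_i|$ and $y=\sum\sigma_iz_i$. By \eqref{steps}, all intermediate points lie within $Cse^{Cs}\br x$ of the initial point $x$. The final point lies within $Cs^2e^{Cs}\br x$ of $x+\partial_zc(x,0)y$. By Taylor's formula,
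\[
\hat P_\tau V(x)\le\big(1+C|Ey|+CE[s^2e^{Cs}]\big)V(x).
\]

The component of weight one in \eqref{cub} shows that an interval of length $t$ contributes $t\gamma_\eps$ to $Ey$. This holds up to an error of at most $C\eps^M$, caused by the atoms with $|\z|>1$. The jumps contribute $\tau(\gamma-\gamma_\eps)$. Hence $|Ey|\le C(\tau+\eps^2)$.

Next, $s\le C(I+1)$ and $s^2\le C(I+1)\sum|z_i|^2$. Also
\[
E\Big[\sum|z_i|^2\Bigm|I\Big]\le C(I+1)\eps^2+\frac I\omega\int_{|z|\le1}|z|^2\nu(dz),
\]
where the last term is absent if $\omega=0$. Since $E[IC^I]\le C'\tau\omega$, we get $E[s^2e^{Cs}]\le C(\tau+\eps^2)$. As $\tau+\eps^2\le C/\Lambda$, this proves \eqref{lyap}.

Together with $T_zV\le C\br z^qV$, \eqref{lyap} gives the moment bound for $\hat X_1$. The bound for $X_1$ follows from Lemma \ref{flow}, and the case $q<2$ from Jensen's inequality.

\textit{Step 3: summation.} Telescope over the cells, using the scheme before a given cell and the exact dynamics after it. Let $\Pi'$ and $\Pi''$ be the parts of $\Pi$ before and after this cell.

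The exact operators after the cell combine into at most $J+1$ factors $P_t$ and at most $J$ factors $T_z$. By Lemma \ref{flow}, they map $f$ to a function $v$ with $\|v\|\le C^{J+1}(\Pi'')^{p+M}$. By Step 2, the operators before the cell map $\br\cdot^{p+M}$ to a function whose value at $x_0$ is at most $C^{J+1}(\Pi')^{p+M}$. By \eqref{cell}, each cell therefore contributes at most $C^{J+1}\Pi^{p+M}\eps^Mw_M$. Summing over the cells gives \eqref{basicbd}.
\end{proof}

Taking $\rho=1$ and using \eqref{Pi}, we obtain the following.

\begin{corollary}[General jump coefficients]\label{nonlin}
Let $M=n\ge2$. Assume $\mathbf{(R_1)}$ and $\int_{|z|>1}|z|^{n+p}\nu(dz)\le K$. Then
\[
|E[f(X_1)-f(\hat X_1)]|\le C\Lambda_\eps\,\eps^n.
\]
\end{corollary}

\paragraph{Rate-optimality for general jump coefficients}
For every driving process, Corollary \ref{nonlin} is sharp up to constant factors in the cost and in the error. The bound below concerns the weak error itself.

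\begin{proposition}\label{lower1}
Let $Z$ be any L\'evy process, let $M=n\ge2$, and suppose that $\Lambda_\eps\ge4$. Take $m=1$ and $f(x)=x$. There is a coefficient $c$ satisfying $\mathbf{(R_1)}$, with $K$ depending only on $n$ and $d$, with the following property. If $\hat X_1$ is obtained from $x_0$ by any random sequence of steps $\Phi_z^\pm$ of expected length at most $\Lambda_\eps/20$, then
\[
|E[f(X_1)-f(\hat X_1)]|\ge\tfrac12\Lambda_\eps\,\eps^n.
\]
\end{proposition}
\begin{proof}
Choose a unit vector $\theta$ with $\theta\cdot\gamma_\eps=|\gamma_\eps|$, and put
\[
c(x,z)=\psi(z)=\eps^n\Big(4\big(1-e^{-|z|^2/\eps^2}\big)+\sin\frac{\theta\cdot z}\eps\Big).
\]
We have $1-e^{-s}\ge(1\wedge s)/2$ for $s\ge0$, and $|\sin s-s|\le s^2$ for $|s|\le1$. Therefore
\[
E[X_1]-x_0=\mathcal L_\eps\psi+\int_{|z|>\eps}\psi\,d\nu\ge\eps^n(\Lambda_\eps-1).
\]
Each step is a translation by $\pm\psi(z)$, and $|\psi|\le5\eps^n$. Hence $|E[\hat X_1]-x_0|\le\eps^n\Lambda_\eps/4$, and the claim follows.
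\end{proof}

\section{Faster rates for coefficients linear in the jump}\label{s4}

We return to \eqref{sde}. Here almost all of the factor $\Lambda_\eps$ in Corollary \ref{nonlin} can be removed, with no additional regularity. The idea is to match many more than $n$ moments and to smooth the coefficient.

Fix $\varphi\in C_c^\infty(\R^m)$ with $\sum_{k\in\mathbb Z^m}\varphi(\cdot-k)=1$. For a function $v$, let $I_kv$ be its tensor product Lagrange interpolant on the grid $\rho(k+\{0,\dots,n-1\}^m)$, and put
\[
v_\rho(x)=\sum_{k\in\mathbb Z^m}\varphi(x/\rho-k)\,I_kv(x).
\]
Each value of $v_\rho$ requires a bounded number of values of $v$. If $|\partial^av(x)|\le K\br x^p$ for $1\le|a|\le n$, then
\begin{equation}\label{smooth}
|v(x)-v_\rho(x)|\le C\rho^n\br x^p,\qquad\|v_\rho\|\le C.
\end{equation}
Indeed, let $T$ be the Taylor polynomial of $v$ at $x$ of degree $n-1$. Then $v_\rho=T+(v-T)_\rho$, and $|v-T|\le C\rho^n\br x^p$ within distance $C\rho$ of $x$. Hence $|\partial^a(v-T)_\rho(x)|\le C\rho^{n-|a|}\br x^p$ for $|a|\le M$, which gives \eqref{smooth}.

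Apply \eqref{smooth} to $f$, and with $p=0$ to $h$. Under $\mathbf{(H_{n,p})}$, it shows that $f_\rho$ and $c(x,z)=h_\rho(x)z$ satisfy $\mathbf{(R_\rho)}$, with a constant independent of $\rho$.

\begin{proposition}[Main result]\label{main}
Let $Z$ be any L\'evy process in $\R^d$, assume $\mathbf{(H_{n,p})}$, and let $M\ge n\vee2$. After simulating the large jumps, put
\[
\eta=\eps\Lambda_\eps^{1/M},\qquad\rho=1\wedge(\Pi\eta),
\]
and run the scheme of Section \ref{s3} with $c(x,z)=h_\rho(x)z$. The expected number of evaluations of $h$ is at most $C\Lambda_\eps$, and the solution $X$ of \eqref{sde} satisfies
\[
|E[f(X_1)-f(\hat X_1)]|\le C\eps^n\Lambda_\eps^{n/M}\le C\eps^{n-2n/M}.
\]
\end{proposition}
\begin{proof}
The cost bound is clear. Condition on $\mathcal G$, so that $\rho$ is fixed. We show that
\begin{equation}\label{goal}
\big|E[f(X_1)-f(\hat X_1)\mid\mathcal G]\big|\le C^{J+1}\Pi^{p+1}(\Pi\eta)^n.
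\end{equation}
The result then follows from \eqref{Pi} with $q=n+p+1$.

If $\Pi\eta>1$, \eqref{goal} follows from $|f(x)-f(0)|\le C\br x^{p+1}$ and the moment bounds. Suppose therefore that $\rho=\Pi\eta\le1$, and let $X^\rho$ solve \eqref{sde} with $h_\rho$ in place of $h$.

Since $|h-h_\rho|\le C\rho^n$ and $h$ is Lipschitz, Gronwall's lemma shows that the quantity
\[
\rho^n+E[|X_t-X_t^\rho|^2\mid\mathcal G]^{1/2}
\]
grows by a factor of at most $C$ between consecutive large jumps. At a large jump $z$, it grows by a factor of at most $C\br z$. By the Cauchy--Schwarz inequality and the moment bounds,
\begin{equation}\label{stab}
E[|f(X_1)-f(X_1^\rho)|\mid\mathcal G]\le C^{J+1}\Pi^{p+1}\rho^n.
\end{equation}
By \eqref{smooth}, replacing $f$ by $f_\rho$ changes the conditional expectations of $f(X_1^\rho)$ and $f(\hat X_1)$ by at most $C^{J+1}\Pi^p\rho^n$. Finally, Proposition \ref{basic} gives
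\[
\big|E[f_\rho(X_1^\rho)-f_\rho(\hat X_1)\mid\mathcal G]\big|\le C^{J+1}\Pi^{p+M}\eta^M\rho^{n-M}=C^{J+1}\Pi^p\rho^n.
\]
Adding these estimates proves \eqref{goal}.
\end{proof}

\begin{corollary}[Convergence rates]
Assume $\mathbf{(H_{n,p})}$ and $\Lambda_\eps=O(\eps^{-\beta})$. At expected cost $\lambda$, the error is $O(\lambda^{-n/\beta+n/M})$. In particular, every order below $n/2$ is attained for every L\'evy process.
\end{corollary}

The same argument improves the error bound for the schemes of \cite{T}, without modifying them.

\begin{proposition}\label{cp}
Assume $\mathbf{(H_{n,p})}$ and let $M\ge n\vee3$. Let $\hat Z$ have triplet $(A,\hat\nu,\gamma)$. Suppose that $\hat\nu=\nu$ on $\{|z|>1\}$ and that $\int_{|z|\le1}z^bd\hat\nu=\int_{|z|\le1}z^bd\nu$ for $2\le|b|<M$. Then the solution $\hat X$ of \eqref{sde} driven by $\hat Z$ satisfies
\[
\sup_{t\le1}|E[f(X_t)-f(\hat X_t)]|\le C\Big(\int|z|^M\,|d\nu-d\hat\nu|\Big)^{n/M}.
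\]
\end{proposition}
\begin{proof}
Let $\eta^M$ denote the integral on the right, and give $Z$ and $\hat Z$ the same jumps larger than $1$. Let $\tilde L_1$ and $\tilde P_t$ be the analogues of $L_1$ and $P_t$ for $\hat Z$. Lemma \ref{flow} holds for $\tilde P_t$ with the same constants, since the second moments agree.

Under $\mathbf{(R_\rho)}$, the expansion \eqref{taylor} with $u=\emptyset$ gives
\[
|(\tilde L_1-L_1)v(x)|\le C\eta^Mw_M\|v\|\br x^{p+M}.
\]
By It\^o's formula, $\tilde P_tv-P_tv=\int_0^t\tilde P_s(\tilde L_1-L_1)P_{t-s}v\,ds$. Telescoping over the intervals between large jumps, we obtain \eqref{basicbd} with $\eta^M$ in place of $\Lambda\eps^M$, at any horizon $t\le1$.

Now repeat the proof of Proposition \ref{main} with this $\eta$. There is one additional term, which comes from replacing $h$ by $h_\rho$ in the equation driven by $\hat Z$. It is bounded by \eqref{stab} applied to $\hat Z$.
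\end{proof}

Consider the setting of \cite[Section 4]{T}: $d=1$, $A=0$, and the two tails of $\nu$ behave like $c_\pm r^{-\alpha}$ as $r\to0$, with $c_++c_->0$. By \cite[Proposition 4]{T}, the scheme matching $M-1$ moments has intensity $\lambda\asymp\eps^{-\alpha}$ and satisfies $\int|z|^M|d\nu-d\hat\nu|=O(\eps^{M-\alpha})$. This gives the following.

\begin{corollary}[Stable-like processes]\label{stable}
In this setting, under $\mathbf{(H_{n,p})}$, the compound Poisson scheme of \cite{T} with $M-1$ moments has error $O(\lambda^{-n/\alpha+n/M})$, uniformly in $t\le1$.
\end{corollary}

For large $M$, this gains almost a full power of $\lambda$ over the bound $O(\lambda^{1-n/\alpha})$ of \cite{T}, with the same regularity and the same measure of cost.

\paragraph{Rate-optimality for linear coefficients}
The exponents in Proposition \ref{main} and Corollary \ref{stable} are sharp in the following sense.

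\begin{proposition}\label{lower2}
Let $m=d=1$, $h=1$ and $x_0=0$. The test functions below have their first $n$ derivatives bounded by $1$.
\begin{enumerate}
\item[(i)] For all $M\ge2$, $\beta\in(0,2]$ and $\eps\le1$, there are L\'evy processes $Z^0,Z^1$ with the following properties. They have no jumps larger than $\eps$, their moments $\mathcal L_\eps[z^k]$ agree for $k<2M$, and $\Lambda_r\le1+r^{-\beta}$ for all $r\le1$. Yet for some $f$,
\[
|E[f(Z_1^0)-f(Z_1^1)]|\ge(1-e^{-2})\big(\eps/(\pi M)\big)^n.
\]
Any method which uses only these moments and the jumps larger than $\eps$ makes at least half of this error on one of the two processes.
\item[(ii)] Let $Z$ be as in Corollary \ref{stable}. There is $c_0>0$ such that, for all large $\lambda$ and every compound Poisson process with drift $\hat Z$ of intensity at most $\lambda$, some $f$ satisfies
\[
\sup_{t\le1}|E[f(Z_t)-f(\hat Z_t)]|\ge c_0\lambda^{-n/\alpha}.
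\]
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $Z^i$ be the symmetric compound Poisson process with L\'evy measure
\[
\eps^{-\beta}2^{1-2M}\sum_{0<|j|\le M,\ j\equiv i\ (\mathrm{mod}\ 2)}\binom{2M}{M+j}\delta_{j\eps/M}.
\]
The moments agree because $\sum_j(-1)^j\binom{2M}{M+j}j^k=0$ for $k<2M$. Both masses are at most $\eps^{-\beta}$, with equality for $i=1$, and this gives the bound on $\Lambda_r$. With $\xi=\pi M/\eps$, we have $E[\cos\xi Z_1^0]=1$ and $E[\cos\xi Z_1^1]=\exp(-2\eps^{-\beta})\le e^{-2}$. Take $f(x)=\xi^{-n}\cos\xi x$.

(ii) The tail condition gives $\int(1-\cos\xi z)\nu(dz)\ge c_1\xi^\alpha$ for large $\xi$. Take $t=1/\lambda$ and $\xi=(3\lambda/c_1)^{1/\alpha}$. Then $|Ee^{i\xi Z_t}|\le e^{-3}$, whereas $|Ee^{i\xi\hat Z_t}|\ge e^{-2}$. One of $\xi^{-n}\cos\xi x$ and $\xi^{-n}\sin\xi x$ is the required function.
\end{proof}

\begin{remark}
For \eqref{sde}, the upper and lower bounds differ by the factor $\Lambda_\eps^{n/M}$. Its exponent can be made arbitrarily small, but we do not know whether the factor can be removed for fixed $M$. Proposition \ref{lower2} concerns the stated classes of methods, not all possible algorithms.
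\end{remark}

\section{An order barrier for compound Poisson approximations}\label{s5}

We now show that substituting another driving process in \eqref{sde} cannot give arbitrary order for all L\'evy measures, even for smooth equations.

Fix $d\ge1$, $\beta\in(0,2)$ and $\kappa>1$. Put $r_j=2^{-\kappa^j}$ and $\omega_j=r_j^{-\beta}$. Let $\mathbf e_j$ run cyclically through the coordinate vectors of $\R^d$. Let $Z$ have triplet $(0,\nu,0)$, where
\[
\nu=\sum_{j\ge1}\frac{\omega_j}2\big(\delta_{r_j\mathbf e_j}+\delta_{-r_j\mathbf e_j}\big).
\]
Then $\nu(\{|z|>r\})=O(r^{-\beta})$ and $\Lambda_\eps=O(\eps^{-\beta})$.

As test equations we take, in $\R^2=\mathbb C$,
\begin{equation}\label{test}
dX_t=i\sqrt s\,X_{t-}\,dZ_t^l,\qquad X_0=1,\qquad s\in[0,1],\quad1\le l\le d.
\end{equation}
Let $f$ be smooth and equal to $\log|x|^2$ for $|x|\ge1$. For every $n$, these data satisfy $\mathbf{(H_{n,0})}$ uniformly in $s$ and $l$.

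Call a semimartingale $\hat Z$ \emph{admissible} if it has no continuous martingale part and its expected number of jumps in $[0,1]$ is at most $\lambda$. It need not be a L\'evy process. Let $\hat X$ be the exact solution of \eqref{test} driven by $\hat Z$, and put
\[
\mathcal E(\lambda)=\inf_{\hat Z\text{ admissible}}\ \sup_{s,l}\,|E[f(X_1)-f(\hat X_1)]|.
\]

\begin{proposition}[Order barrier]\label{barrier}
Let $\vartheta=\dfrac{4-2\beta}\beta+\dfrac4{\beta(\kappa^d-1)}$. As $\lambda\to\infty$,
\[
\mathcal E(\lambda)\ge\lambda^{-1-\kappa\vartheta-o(1)}.
\]
Along the sequence $\lambda=\omega_k/4$, one has $\mathcal E(\lambda)\ge\lambda^{-1-\vartheta-o(1)}$.
\end{proposition}
\begin{proof}
Fix $q>0$. Suppose that $\lambda$ is large and that some admissible $\hat Z$ has all its errors bounded by $\lambda^{-q}$. Choose $k$ with $\omega_{k-1}<4\lambda\le\omega_k$, so that $k=O(\log\log\lambda)$. Let $l$ be the coordinate of $\mathbf e_k$. We show that
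\begin{equation}\label{bgoal}
\lambda^{-q+o(1)}\ge\lambda^{-1}\omega_k^{-\vartheta}.
\end{equation}
Since $\omega_k=\omega_{k-1}^\kappa\le(4\lambda)^\kappa$, this implies both assertions.

\textit{Step 1: small errors force close moments.} By It\^o's formula,
\[
f(X_1)=\sum_{\tau\le1}\log\big(1+s(\Delta Z_\tau^l)^2\big),
\]
and the same holds for $\hat X$. Let $\mu$ and $\hat\mu$ be the mean measures of the points $t=z^2/(1+z^2)\in(0,1)$, where $z$ runs over the jumps of $Z^l$ and of $\hat Z^l$ respectively. Then $\hat\mu$ has mass at most $\lambda$, and
\[
\mu=\sum_{j\equiv k\ (\mathrm{mod}\ d)}\omega_j\delta_{t_j},\qquad t_j=\frac{r_j^2}{1+r_j^2}.
\]
Put $m_j=\int t^jd(\mu-\hat\mu)$. Since $t\le\log(1+z^2)$, the error bound at $s=1$ gives $|m_j|\le C$ for all $j\ge1$.

The signed error at $s=1$ minus the signed error at $s=1-y$ is
\[
-\int\log(1-yt)\,(\mu-\hat\mu)(dt)=\sum_{j\ge1}\frac{m_j}jy^j.
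\]
Let $D=\lceil q\log_2\lambda\rceil$. The partial sum of degree $D$ is bounded by $C\lambda^{-q}$ on $[0,1/2]$. By Markov's inequality, differentiation multiplies the supremum on $[0,1/2]$ of a polynomial of degree at most $D$ by at most $4D^2$. As $2k\le D$ for large $\lambda$, we obtain
\begin{equation}\label{mj}
|m_j|\le C(4D^2)^{2k}\lambda^{-q}=\lambda^{-q+o(1)},\qquad1\le j\le2k.
\end{equation}

\textit{Step 2: a separating polynomial.} Put $a=t_k\omega_k/(4\lambda)$ and
\[
W(t)=\prod_{j<k,\ j\equiv k\ (\mathrm{mod}\ d)}(1-t/t_j)^2,\qquad F(t)=t(2a-t)W(t).
\]
For large $k$ we have $W(t_k)\ge1/2$. We also have $t_k\le a\le t_{k-1}/2$, because $t_k\omega_k/(t_{k-1}\omega_{k-1})\to0$. Thus $W\le1$ on $[0,2a]$, and so $F\le a^2$ on $[0,1]$.

The polynomial $F$ vanishes at the atoms of $\mu$ above $t_k$ and is nonnegative at those below. Moreover $F(t_k)\ge at_k/2$. Therefore
\begin{equation}\label{sep}
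\int F\,d(\mu-\hat\mu)\ge\tfrac12\omega_kat_k-\lambda a^2=\lambda a^2\ge\frac{r_k^{4-2\beta}}{64\lambda}.
\end{equation}

On the other hand, $F$ has no constant term and has degree at most $2k$. The absolute values of its coefficients add up to at most
\[
3\prod_{j<k,\ j\equiv k\ (\mathrm{mod}\ d)}16r_j^{-4}\le3\cdot16^k\,r_k^{-4/(\kappa^d-1)}.
\]
By \eqref{mj}, the left side of \eqref{sep} is at most $\lambda^{-q+o(1)}r_k^{-4/(\kappa^d-1)}$. Since $r_k^{\beta\vartheta}=\omega_k^{-\vartheta}$, this proves \eqref{bgoal}.
\end{proof}

\begin{corollary}
For schemes which substitute an admissible driving process, with error bounds uniform over \eqref{test}, the following hold.
\begin{enumerate}
\item[(i)] In every dimension, no order above $4/\beta-1$ is possible for all L\'evy measures with $\nu(\{|z|>r\})=O(r^{-\beta})$.
\item[(ii)] For $d\ge2$ and $\delta>0$, there is a L\'evy measure with $\mathcal E(\lambda)\ge\lambda^{-1-\delta}$ for all large $\lambda$.
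\item[(iii)] For $d\ge2$ and $\alpha\in(0,2)$, the condition $\nu(\{|z|>r\})\sim Cr^{-\alpha}$ does not suffice for arbitrary order.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), let $\kappa\to\infty$, so that $1+\vartheta\to4/\beta-1$. For (ii), take $\kappa$ large and then $\beta$ close to $2$, so that $\kappa\vartheta<\delta$. For (iii), use the example in dimension $d-1$ with $\beta<\alpha$. Adjoin an independent symmetric $\alpha$-stable coordinate whose jumps larger than $1$ have been removed.
\end{proof}

The 3-moment scheme attains the order in (i), by \cite[Propositions 1 and 2]{T}. By (ii), its general bound $o(\lambda^{-1})$ cannot be improved by any power of $\lambda$. By (iii), the high order result of \cite{T} does not extend to higher dimensions under the radial assumption used there for the 3-moment scheme. For all these examples, Proposition \ref{main} gives every order.

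\begin{remark}
The order remains bounded if $\hat Z$ may also have a continuous martingale part, as in \cite{KOT}. Such a part adds $s\langle\hat Z^{l,c}\rangle_1$ to $f(\hat X_1)$. This changes only the coefficient of $y$ in Step 1, so \eqref{mj} still holds for $2\le j\le2k+1$.

In Step 2, choose $k$ with $\omega_{k-1}<8\lambda\le\omega_k$, and take $a=t_k\sqrt{\omega_k/(8\lambda)}$ and $F=t^2(2a-t)W$. Then $F\le2a^3$ and $\int F\,d\mu\ge4\lambda a^3$. The lower bound in \eqref{sep} becomes $2\lambda t_k^3$, which is again at least a fixed power of $1/\lambda$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AB} A. Alfonsi and V. Bally, A generic construction for high order approximation schemes of semigroups using random grids, arXiv:1905.08548.
\bibitem{BT1} C. Bayer and J. Teichmann, The proof of Tchakaloff's theorem, Proc. Amer. Math. Soc. 134 (2006), 3035--3040.
\bibitem{BT2} C. Bayer and J. Teichmann, Cubature on Wiener space in infinite dimension, arXiv:0712.3763.
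\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.
\bibitem{FS} P. Friz and A. Shekhar, General rough integration, L\'evy rough paths and a L\'evy--Kintchine type formula, arXiv:1212.5888.
\bibitem{HLW} E. Hairer, C. Lubich and G. Wanner, \emph{Geometric Numerical Integration}, 2nd ed., Springer, 2006.
\bibitem{JKMP} J. Jacod, T. Kurtz, S. M\'el\'eard and P. Protter, The approximate Euler method for L\'evy driven stochastic differential equations, Ann. Inst. H. Poincar\'e Probab. Statist. 41 (2005).
\bibitem{KOT} A. Kohatsu-Higa, S. Ortiz-Latorre and P. Tankov, Optimal simulation schemes for L\'evy driven stochastic differential equations, Math. Comp. 83 (2014); arXiv:1204.4877.
\bibitem{KT} A. Kohatsu-Higa and P. Tankov, Jump-adapted discretization schemes for L\'evy-driven SDEs, Stochastic Process. Appl. 120 (2010).
\bibitem{Kun} H. Kunita, Stochastic differential equations based on L\'evy processes and stochastic flows of diffeomorphisms, in \emph{Real and Stochastic Analysis}, Birkh\"auser, 2004.
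\bibitem{Kus} S. Kusuoka, Approximation of expectation of diffusion process and mathematical finance, Adv. Stud. Pure Math. 31 (2001).
\bibitem{LV} T. Lyons and N. Victoir, Cubature on Wiener space, Proc. R. Soc. Lond. A 460 (2004).
\bibitem{Mik} R. Mikulevicius, On the rate of convergence of simple and jump-adapted weak Euler schemes for L\'evy driven SDEs, arXiv:1110.2473.
\bibitem{PT} P. Protter and D. Talay, The Euler scheme for L\'evy driven stochastic differential equations, Ann. Probab. 25 (1997).
\bibitem{Pr} W. Pruitt, The growth of random walks and L\'evy processes, Ann. Probab. 9 (1981).
\bibitem{Rub} S. Rubenthaler, Numerical simulation of the solution of a stochastic differential equation driven by a L\'evy process, Stochastic Process. Appl. 103 (2003), 311--349.
\bibitem{TK} H. Tanaka and A. Kohatsu-Higa, An operator approach for Markov chain weak approximations with an application to infinite activity L\'evy driven SDEs, arXiv:0908.1021.
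\bibitem{T} P. Tankov, High order weak approximation schemes for L\'evy-driven SDEs, arXiv:1012.5806.
\end{thebibliography}

\end{document}
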